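\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Trees in nets]{A short construction of retractional bases in nets and grids of Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of H\'ajek and Medina on retractional bases for nets in finite dimensional Banach spaces, with a constant independent of the dimension, and for grids and nets in spaces with a finite dimensional decomposition (FDD). Both cases follow from one elementary lemma on trees.

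The argument needs neither coefficient quantization nor any assumption involving $c_0$. It therefore shows that the Lipschitz free space $\mathcal{F}(N)$ has a Schauder basis for every net $N$ in every Banach space with an FDD.
\end{abstract}

\maketitle

\section{Introduction}

Lipschitz retractions of a metric space $M$ extend to linear projections of its Lipschitz free space $\mathcal{F}(M)$, and so they are a natural source of approximation properties. For uniformly discrete $M$, Kalton \cite{Kal04} proved that $\mathcal{F}(M)$ has the approximation property and asked whether it has the bounded approximation property. A counterexample has recently been announced in \cite{OAI26}. For nets in many Banach spaces the answer is positive \cite{Kal12}, and then one may look for a Schauder basis made of retractions.

H\'ajek and Novotn\'y \cite{HN17} found such a basis for the integer grid of an unconditional basis. H\'ajek and Medina \cite{HM21b} did so for all nets in finite dimensional spaces, for certain grids in spaces with a finite dimensional decomposition, and for nets in spaces where these grids are dense enough. They later treated nets in separable $\mathcal{L}_\infty$-spaces by another method \cite{HM22}. The purpose of this note is to give a simpler proof of the main results of \cite{HM21b}. We first fix the terminology needed to state them.

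All Banach spaces are real and nonzero, and $B(z,r)$ is the closed ball with centre $z$ and radius $r$. Let $a,b>0$. A subset $N$ of a metric space $M$ is \emph{$a$-separated} if its distinct points are at distance at least $a$, and \emph{$b$-dense} if each point of $M$ is within distance $b$ of a point of $N$. A set with both properties is an \emph{$(a,b)$-net} of $M$, or simply a \emph{net}.

\begin{definition}
A \emph{$K$-retractional basis} of a countably infinite metric space $M$ consists of an enumeration $p_1,p_2,\dots$ of $M$ and of $K$-Lipschitz retractions $\varphi_n$ of $M$ onto $M_n=\{p_1,\dots,p_n\}$ such that $\varphi_m\circ\varphi_n=\varphi_{\min(m,n)}$ for all $m,n\in\N$. We omit $K$ when its value does not matter.
\end{definition}

\begin{definition}
Nonzero finite dimensional subspaces $(X_i)_{i\in\N}$ of a Banach space $X$ form a \emph{finite dimensional decomposition} (FDD) if each $x\in X$ has a unique expansion $x=\sum_{i=1}^\infty x_i$ with $x_i\in X_i$. We write $P_nx=x_1+\dots+x_n$ and $P_0=0$. The number $\kappa=\sup_n\|P_n\|$ is finite and is called the \emph{constant} of the FDD.
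\end{definition}

The passage to free spaces is made by linearizing the retractions.

\begin{theorem}[{\cite[Theorem 13]{HN17}}]\label{free}
If $M$ has a $K$-retractional basis, then $\mathcal{F}(M)$ has a Schauder basis with basis constant at most $K$.
\end{theorem}

The main results of H\'ajek and Medina are Theorem 2.6, Theorem 3.9 and Corollary 3.12 of \cite{HM21b}, which assert the following.
\begin{enumerate}
\item[(A)] Every $(a,b)$-net of a finite dimensional Banach space has a $K$-retractional basis with $K=(\frac{2b}{a}+1)(\frac{4b}{a}+1)(\frac{156b}{a}+2)$.
\item[(B)] Every spiderweb grid of an FDD has a retractional basis. (These grids are recalled after Definition \ref{defgrid}.)
\item[(C)] Every net of a griddable space has a retractional basis. Griddable spaces are those having an FDD all of whose grids are nets. They include the spaces with a Schauder basis that contain $c_0$, and the $c_0$-sums of finite dimensional spaces.
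\end{enumerate}
We prove (A) with the smaller constant $162\frac ba+2$ (Theorem \ref{theofinite}), (B) for all grids (Corollary \ref{corgrid}), and (C) for all spaces with an FDD (Corollary \ref{cornet}). We know of no earlier proof of the last statement, even for $\ell_2$.

In \cite{HM21b}, the finite dimensional construction is installed in each block of the FDD, and the grid is matched exactly with the boundaries of a family of compact diamonds. A sequence of lemmas then compares the resulting maps, step by step, with the Lipschitz retractions onto these diamonds from \cite{HM21a}. Nets are reached only through grids, which is why the quantization theorem of \cite{DOSZ08} and the space $c_0$ appear.

Our main observation is that no such matching is needed. It is enough to find, inside the given set, a coarsely dense tree whose branches stay near the orbits of the continuous retractions. In infinite dimension, compactness alone produces an abstract tree of this kind. Its vertices can then be placed in the net or grid one at a time, since each of them has infinitely many available positions.

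Several ingredients come from earlier work. The dyadic spiderweb of Lemma \ref{web} is taken from \cite{HM21b}, as is the idea of ordering points by levels and comparing discrete retractions with continuous ones. We estimate its error by the usual chaining argument. Trees that follow rays in a lattice also appear in \cite{CKNT09}. The maps $F_s$ of Section \ref{FDD} are those of \cite[Theorem 3.3]{HM21a} with different weights, and we give a new proof, of a few lines, that they are Lipschitz. Retractions along chains of predecessors are used in \cite{Nov20} and \cite{Sar26}, and by Doucha and Kaufmann \cite{DK22} for combable groups. The abundance of net points in large balls is the fact behind the Lipschitz equivalence of all nets of an infinite dimensional space \cite{LMP00}. None of these results is assumed below.

Section \ref{finite} contains the lemma on trees and the proof of (A). Section \ref{FDD} contains the proofs of (B) and (C), for which that lemma is the only result needed from Section \ref{finite}. Theorem \ref{free} serves only to translate the conclusions to free spaces. Apart from it we use just textbook facts, for which see \cite{FHHMZ11}. Free spaces are presented in \cite{GK03}.

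\section{Finite dimensional nets}\label{finite}

We begin by reducing the construction of a retractional basis to that of a tree. This reduction is valid in any Banach space $X$.

By a \emph{tree} we mean a set $T$ partitioned into nonempty finite \emph{levels} $T_0,T_1,T_2,\dots$, where $T_0$ consists of a single \emph{root} and each point of $T_{k+1}$ is assigned a \emph{parent} in $T_k$. For $t\in T_n$ we denote by $\pi_k(t)$ the ancestor of $t$ in $T_k$ if $k<n$, and we put $\pi_k(t)=t$ if $k\ge n$.

\begin{definition}
An \emph{$L$-combing} of $X$ is a sequence $(F_k)_{k\ge0}$ of $L$-Lipschitz maps from $X$ to $X$ such that $\|F_{k+1}(z)-F_k(z)\|\le1$ for all $k$ and $z$, and $F_k(z)\to z$ for all $z$. A tree $T\subset X$ \emph{$c$-follows} the combing if for every $t\in T$ there is $z\in X$ with
\begin{equation}\label{follow}
\|\pi_k(t)-F_k(z)\|\le c\qquad\text{for all }k\ge0.
\end{equation}
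\end{definition}

\begin{lemma}\label{tree}
Let $M\subset X$ be countable and $a$-separated. Suppose that a tree $T\subset M$ is $c$-dense in $M$ and $c$-follows an $L$-combing $(F_k)$. Then $M$ has a $K$-retractional basis with
$$K=L+\frac{4c(L+1)+2}{a}.$$
\end{lemma}

\begin{proof}
For $x\in M$ choose $t_x\in T$ with $\|x-t_x\|\le c$, taking $t_x=x$ if $x\in T$. Let $z_x$ be a point given by \eqref{follow} for $t_x$. Letting $k\to\infty$ there, we get $\|t_x-z_x\|\le c$, and so $\|x-z_x\|\le2c$.

For $x\in M\setminus T$, call $t_x$ the parent of $x$. List $T$ level by level. Then insert each point of $M\setminus T$ somewhere after its parent, with at most one insertion between two consecutive points of $T$. This gives an enumeration $(p_n)$ of $M$ that starts at the root. Define $\varphi_n(x)$ as the first point of $M_n=\{p_1,\dots,p_n\}$ in the chain formed by $x$, its parent, its grandparent, and so on. Then $\varphi_n$ is a retraction onto $M_n$, and $\varphi_m\circ\varphi_n=\varphi_{\min(m,n)}$ because the sets $M_n$ increase.

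Fix $n$, and let $T_k$ be the last level contained in $M_n$. The levels beyond $T_{k+1}$ miss $M_n$, so $\varphi_n(t_x)$ is either $\pi_k(t_x)$ or $\pi_{k+1}(t_x)$. Hence $\|\varphi_n(t_x)-F_k(z_x)\|\le c+1$. If $x\in M_n$, then $\varphi_n$ fixes both $x$ and $t_x$, and otherwise $\varphi_n(x)=\varphi_n(t_x)$. In both cases
$$\|\varphi_n(x)-F_k(z_x)\|\le2c+1.$$
For distinct $x,y\in M$ we have $\|x-y\|\ge a$, and therefore
$$\|\varphi_n(x)-\varphi_n(y)\|\le2(2c+1)+L\big(\|x-y\|+4c\big)\le K\|x-y\|.$$
\end{proof}

The radial projection $R_k$ of $X$ onto $B(0,k)$ is $2$-Lipschitz, so $(R_k)_{k\ge0}$ is a $2$-combing. It is followed by the spiderweb of H\'ajek and Medina.

\begin{lemma}\label{web}
Every finite dimensional Banach space $X$ contains a tree $W$ which is a $(1,3)$-net of $X$ and $4$-follows $(R_k)$.
\end{lemma}

\begin{proof}
For $j\ge0$ let $A_j$ be a maximal $2^{-j}$-separated subset of the unit sphere. It is finite and $2^{-j}$-dense in the sphere. The levels of $W$ are
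$$W_0=\{0\},\qquad W_k=kA_j\quad\text{for }2^j\le k<2^{j+1}.$$
Each $W_k$ is a $(1,2)$-net of the sphere of radius $k$, so $W$ is a $(1,3)$-net of $X$. As the parent of $w\in W_{k+1}$ take a point of $W_k$ nearest to $R_k(w)$.

Let $w\in W_n$. If $k=0$ or $k\ge n$, then $\pi_k(w)=R_k(w)$. Otherwise let $2^j\le k<2^{j+1}$. On the way from $w$ down to $\pi_k(w)$, the unit vector giving the direction can change only on leaving a level $2^{i+1}$ with $i\ge j$, and there it changes by at most $2^{-i}$. Thus
$$\|\pi_k(w)-R_k(w)\|\le k\sum_{i\ge j}2^{-i}\le4,$$
which is \eqref{follow} with $z=w$.
\end{proof}

\begin{theorem}\label{theofinite}
Let $N$ be an $(a,b)$-net of a finite dimensional Banach space. Then $N$ has a $K$-retractional basis with $K=162\frac ba+2$.
\end{theorem}

\begin{proof}
After dilating $N$ we may assume that $b=1/3$. Move each point of the tree $W$ of Lemma \ref{web} to a point of $N$ within distance $1/3$. Since $W$ is $1$-separated, distinct points remain distinct, and we obtain a tree $T\subset N$. For $c=13/3$, this tree is $c$-dense in $N$ and $c$-follows $(R_k)$. Lemma \ref{tree} gives $K=2+54/a=2+162\,b/a$.
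\end{proof}

\begin{remark}
With $\rho=b/a$, the constant in (A) equals $1248\rho^3+952\rho^2+168\rho+2$. So Theorem \ref{theofinite} implies (A) for all $a$ and $b$.
\end{remark}

\section{FDD grids and nets}\label{FDD}

In this section $X$ has an FDD $(X_i)$ with constant $\kappa$. The segment from $0$ to $x$ is now replaced by the polygonal path through $0,P_1x,P_2x,\dots$, whose $m$-th edge we travel at speed $2^{-m}$. Let $F_s(x)$ be our position at time $s\ge0$. Explicitly, put
$$h_m(x)=\sum_{i=1}^m2^i\|x_i\|,\qquad h(x)=\sup_m h_m(x)\in[0,\infty],$$
with $h_0=0$. Then, for $m\in\N$ and $0\le\theta\le1$,
\begin{equation}\label{defF}
F_s(x)=P_{m-1}x+\theta x_m\qquad\text{if }s=h_{m-1}(x)+\theta\,2^m\|x_m\|,
\end{equation}
and $F_s(x)=x$ if $s\ge h(x)$. An edge takes no time exactly when it has length zero, so there is no ambiguity. Note that $F_0=0$, and that $F_{\lambda s}(\lambda x)=\lambda F_s(x)$ for $\lambda>0$.

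\begin{lemma}\label{paths}
The sequence $(F_k)_{k\ge0}$ is a $5\kappa$-combing of $X$. Moreover, each $F_k(X)$ is totally bounded and $F_j\circ F_k=F_{\min(j,k)}$.
\end{lemma}

\begin{proof}
Since $P_mx\to x$, the path $s\mapsto F_s(x)$ is continuous and tends to $x$. By the choice of the speeds it is $2^{-m}$-Lipschitz on $[h_{m-1}(x),\infty)$. In particular $\|F_{k+1}(x)-F_k(x)\|\le1$.

The path of the point $z=F_k(x)$ is the path of $x$ stopped at time $k$. This gives $F_j\circ F_k=F_{\min(j,k)}$ and $h(z)\le k$. The latter implies $\|P_nz\|\le k$ and $\|z-P_nz\|\le2^{-n}k$ for all $n$, so $F_k(X)$ is totally bounded.

It remains to estimate $\|F_k(x)-F_k(y)\|$. If $h(x),h(y)\le k$, both points are fixed. Otherwise let $m$ be the least index with $\max(h_m(x),h_m(y))>k$. By symmetry assume that $h_m(x)>k$, and define $\theta\in[0,1)$ and $s$ by
$$k=h_{m-1}(x)+\theta\,2^m\|x_m\|,\qquad s=h_{m-1}(y)+\theta\,2^m\|y_m\|.$$
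By \eqref{defF},
$$\|F_k(x)-F_s(y)\|=\big\|\big((1-\theta)P_{m-1}+\theta P_m\big)(x-y)\big\|\le\kappa\|x-y\|.$$
Both $s$ and $k$ are at least $h_{m-1}(y)$, the second by the minimality of $m$. Hence
$$\|F_s(y)-F_k(y)\|\le2^{-m}|s-k|\le2^{-m}\sum_{i=1}^m2^i\|x_i-y_i\|\le4\kappa\|x-y\|,$$
because $\|x_i-y_i\|\le2\kappa\|x-y\|$. Adding the two estimates finishes the proof.
\end{proof}

We can now treat grids and nets at once.

\begin{theorem}\label{theoFDD}
Let $M\subset X$ be nonempty and $a$-separated. Suppose that there is $r>0$ such that $M\cap B(F_s(x),r)$ is infinite for all $x\in M$ and $s\ge0$. Then $M$ has a $K$-retractional basis with
$$K=5\kappa+(60\kappa+14)\frac ra.$$
\end{theorem}

\begin{proof}
The set $M$ is countable because $X$ is separable. After dilating $M$ we may assume that $r=1$. By total boundedness there are finite partitions $\mathcal{A}_0=\{M\},\mathcal{A}_1,\mathcal{A}_2,\dots$ of $M$ into nonempty sets, each refining the previous one, such that $F_k(A)$ has diameter at most $1$ for all $A\in\mathcal{A}_k$.

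For each pair $(k,A)$ with $A\in\mathcal{A}_k$, choose $t(k,A)\in M$ within distance $1$ of a point of $F_k(A)$. There are countably many pairs and infinitely many candidates for each, so we can make all these points distinct. They form a tree $T\subset M$ with levels $T_k=\{t(k,A):A\in\mathcal{A}_k\}$, in which the parent of $t(k+1,A)$ is the point $t(k,A')$ with $A\subset A'$.

For $x\in A\in\mathcal{A}_k$ write $\tau_k(x)=t(k,A)$. Then
$$\|\tau_k(x)-F_k(x)\|\le2\qquad\text{for all }x\in M,\ k\ge0.$$
As $F_k(x)\to x$, the tree is $3$-dense in $M$. Every point of $T$ has the form $t=\tau_k(x)$, and for $z=F_k(x)$ and all $j\ge0$ we have
$$\|\pi_j(t)-F_j(z)\|=\|\tau_{\min(j,k)}(x)-F_{\min(j,k)}(x)\|\le2.$$
So Lemma \ref{tree} applies with $c=3$ and $L=5\kappa$.
\end{proof}

\begin{definition}\label{defgrid}
Let $a,b>0$, and for each $i$ let $G_i$ be an $(a,b)$-net of $X_i$ containing $0$. The set $G=\bigcup_{n\in\N}(G_1+\dots+G_n)$ is called a \emph{grid} of the FDD.
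\end{definition}

In a spiderweb grid of \cite{HM21b}, each $G_i$ consists of $0$ and of suitably aligned $(a,b)$-nets of the spheres of $X_i$ of radii $1,2,\dots$. Such a set is a $(\min(a,1),b+1)$-net of $X_i$, so spiderweb grids are grids in our sense. So is the integer grid of a normalized Schauder basis $(e_i)$, where $G_i=\Z e_i$. The next result therefore contains (B).

\begin{corollary}\label{corgrid}
Every grid $G$ of an FDD has a retractional basis, and $\mathcal{F}(G)$ has a Schauder basis.
\end{corollary}

\begin{proof}
Distinct points of $G$ differ by at least $a$ in some coordinate, so $G$ is $\frac{a}{2\kappa}$-separated. By approximating a vector of norm $2b$ we find in each $G_j$ a point $g_j$ with $0<\|g_j\|\le3b$.

Let $x\in G$ and $s\ge0$. Since $x$ is finitely supported, $F_s(x)=P_{m-1}x+\theta x_m$ for some $m$ and $\theta$. Take $g\in G_m$ with $\|g-\theta x_m\|\le b$. The points $P_{m-1}x+g+g_j$ with $j>m$ are distinct and belong to $G\cap B(F_s(x),4b)$. Apply Theorem \ref{theoFDD} with $r=4b$, and then Theorem \ref{free}.
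\end{proof}

\begin{corollary}\label{cornet}
Let $N$ be an $(a,b)$-net of a Banach space $X$ with an FDD of constant $\kappa$. Then $N$ has a $K$-retractional basis with
$$K=5\kappa+(240\kappa+56)\frac ba,$$
and $\mathcal{F}(N)$ has a Schauder basis with basis constant at most $K$.
\end{corollary}

\begin{proof}
Let $z\in X$. Since $X$ is infinite dimensional, Riesz's lemma gives infinitely many points in $B(z,3b)$ at mutual distances greater than $2b$. Choose a point of $N$ within distance $b$ of each. The chosen points are distinct and lie in $B(z,4b)$. Apply Theorem \ref{theoFDD} with $r=4b$, and then Theorem \ref{free}.
\end{proof}

\begin{remark}
Griddable spaces have an FDD by definition, so Corollary \ref{cornet} contains (C). If one allows decompositions with only finitely many nonzero blocks, then grids are nets, and this case of (B) and (C) is Theorem \ref{theofinite}. Corollary \ref{cornet} also contains the main theorem of \cite{HM22}, because separable $\mathcal{L}_\infty$-spaces have a Schauder basis \cite{JRZ71}. Finally, it applies to $\ell_p$ and $L_p[0,1]$ for $1\le p<\infty$.
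\end{remark}

\end{document}
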